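\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\D{{\mathbb{D}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\O{{\mathcal{O}}}
\def\X{{\mathcal{X}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\N{{\mathcal{N}}}
\def\LL{{\mathcal{L}}}
\def\PP{{\mathcal{P}}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{One plurigenus detects good reduction of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

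\begin{abstract}
We show that the constancy of one suitable nonzero plurigenus forces a degeneration of projective surfaces to be birational, after base change, to a smooth deformation. There is no hypothesis on the special fiber. For surfaces of general type the bigenus suffices, and in any other degeneration of them the $m$-th plurigenus drops by at least $\binom{m-1}{2}+1$ for every $m\geq 2$. For elliptic surfaces the range of $m$ depends on the multiple fibers. In particular, Urz\'ua's description of $\Q$-Gorenstein smoothings with Wahl singularities needs only one plurigenus. Examples show that the bound and the ranges are optimal.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Plurigenera of surfaces are constant in smooth families, and they may drop in degenerations. Let $(X\subset\X)\to(0\in\D)$ be a projective degeneration of nonsingular surfaces $X_t$ over a disk. Let $Y_1,\ldots,Y_n$ be resolutions of the components of $X_{\rm red}$, and put
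$$\delta_m=\delta_m(\X):=P_m(X_t)-\sum_{i=1}^n P_m(Y_i).$$
Then $\delta_m\geq 0$ \cite{Nak87,Tak07}. This paper is about the case of equality.

Suppose that $X$ has only Wahl singularities and that the smoothing is $\Q$-Gorenstein. Kawamata \cite[Lemma 2.4]{Kaw92} proved that if $X$ is singular and $K_X$ is nef, then $\delta_m>0$ for all large and divisible $m$. Urz\'ua \cite[Thm.~3.4]{Urz16} combined this with a study of the degenerations of $\P^2$. He showed that if $\delta_m=0$ for all $m\gg0$, then the smoothing is obtained from a smooth deformation by the explicit birational operations of \cite{HTU17}. For varieties of general type, Koll\'ar \cite{Kol15} characterizes the existence of simultaneous canonical models by the constancy of the volume. These criteria are asymptotic. A single plurigenus is used in \cite{CRT25}, but for the different purpose of deciding when a given map of families is birational on fibers. For small $m$ the difficulty is that, even on a stable limit, $mK_X$ need not be Cartier or generated by sections at the singularities.

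We replace all large $m$ by a single $m$, and we remove every hypothesis on $X$. If $X_t$ has Kodaira dimension $1$ and has multiple fibers, let $\mu(X_t)$ be the largest proper divisor of one of their multiplicities. In all other cases let $\mu(X_t)=1$. Theorem \ref{main} says: \emph{if $\delta_m=0$ and $P_m(X_t)\neq0$ for one $m>\mu(X_t)$, then the degeneration has potentially good reduction}, that is, it is birational to a smooth family after base change. Here $X$ may be reducible, nonreduced, and arbitrarily singular. In \S\ref{s1} we reduce this to minimal models.

In \S\ref{s2} we prove a stronger statement for surfaces of general type (Corollary \ref{gapcor}): \emph{if there is no potentially good reduction, then}
$$\delta_m\geq\binom{m-1}{2}+1\qquad\text{\emph{for every} } m\geq2 .$$
The main case is $m=2$. If $\delta_2=0$, then the components of the stable limit are glued along rational curves with three orbifold points. On one side of each such curve we find a curve of arithmetic genus one, and these produce bicanonical forms with poles. A count leaves only one component which is not uniruled, and then we use the geography of surfaces. Lifting sections from the double curve is a standard technique; see \cite[\S6]{LR26} for bicanonical forms on Gorenstein stable surfaces. The comparison of $K_X^2$ with the minimal models of the components is in the spirit of \cite{Kaw92,RU19}.

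In \S\ref{s3} we treat elliptic surfaces. Here the multiplicity of a fiber may drop to one of its divisors. For Wahl singularities this was found by Kawamata \cite[\S4]{Kaw92}; see \cite{LL25,CU26} for further degenerations of this kind.

In \S\ref{s4} we return to Wahl singularities, where neither base change nor projectivity of $\X$ is needed. Theorem \ref{wmain} gives the conclusion of \cite[Thm.~3.4]{Urz16} from one plurigenus. In particular, \emph{the equality $\delta_2=0$ suffices unless $X_t$ is properly elliptic with a fiber of composite multiplicity}. In \S\ref{s5} we show that the lower bound above is attained for all $m$ at once, and that $\mu(X_t)$ cannot be lowered.

\subsection*{Notation} We work over $\C$, and we shrink $\D$ whenever necessary. The letter $t$ in $X_t$ denotes a nonzero point of $\D$. Plurigenera of a singular surface are those of a resolution. We follow \cite{KM98,Kol13} for singularities of pairs, \cite{BHPV04} for surfaces, and \cite{Urz16} for W-surfaces.

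\tableofcontents

\section{Degenerations and their minimal models} \label{s1}

\begin{definition}
A {\em degeneration} is a flat projective morphism $(X\subset\X)\to(0\in\D)$, where $\X$ is a normal $3$-fold and $X_t$ is a nonsingular connected surface. It has {\em potentially good reduction} if, after a finite base change, it is birational over $\D$ to a smooth proper family.
\end{definition}

\begin{theorem} \label{main}
Let $\X\to\D$ be a degeneration. Assume that $\delta_m=0$ and $P_m(X_t)\neq0$ for one integer $m>\mu(X_t)$. Then $\X$ has potentially good reduction.
\end{theorem}

Assume $\kappa(X_t)\geq0$. Semistable reduction and the MMP produce, after a finite base change, a birational degeneration $\X'$ which is \emph{minimal} \cite{Kaw88}, \cite[Ch.~7]{KM98}, \cite{Nak87}. This means that $\X'$ is $\Q$-factorial and terminal, $X'$ is reduced, $(\X',X')$ is dlt, and $K_{\X'}$ is semiample over $\D$. Distinct components of $X$ are dominated by distinct components of the semistable fiber, and the MMP contracts only uniruled divisors. Hence
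\begin{equation} \label{reduce}
\delta_m(\X)\geq\delta_m(\X').
\end{equation}

Now let $\X$ be minimal, or the canonical model of a minimal degeneration of surfaces of general type. Then $X$ is semi log canonical (slc). Let $X_i$ be the normalizations of its components, let $D_i\subset X_i$ be the conductor, and let $\pi_i\colon Y_i\to X_i$ be the minimal resolution. We write
$$L_i:=\pi_i^*(K_{X_i}+D_i)=K_{Y_i}+\Delta_i,\qquad R_i:=\lceil\Delta_i\rceil .$$
The divisor $L_i$ is nef, $\Delta_i\geq0$, and $(Y_i,\Delta_i)$ is log canonical (lc). If some $\Delta_i$ is zero, then $X=X_i$ is normal with only Du Val singularities. In that case we say that $X$ is \emph{Du Val}, and simultaneous resolution gives potentially good reduction.

This already proves Theorem \ref{main} when $\kappa(X_t)=0$. Indeed, by \eqref{reduce} some $Y_i$ in the minimal model is not uniruled, and so $K_{Y_i}+\Delta_i\equiv0$ forces $\Delta_i=0$.

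\begin{remark} \label{converse}
Conversely, if $K_\X$ is $\Q$-Cartier and $X$ is slc, then potentially good reduction implies $\delta_m=0$ for all $m$. This is because every base change of $\X$ has canonical singularities, exceptional divisors over a canonical $3$-fold are uniruled \cite{Rei80}, and plurigenera are constant in smooth families.
\end{remark}

\section{Stable limits of surfaces of general type} \label{s2}

In this section $\X\to\D$ is a \emph{stable family}: $\X$ has canonical singularities, $K_\X$ is ample over $\D$, $X$ is slc, and $X_t$ has only Du Val singularities.

\begin{theorem} \label{gap}
If $X$ is not Du Val, then $\delta_m\geq\binom{m-1}{2}+1$ for every $m\geq2$.
\end{theorem}

The canonical model of a minimal degeneration of surfaces of general type is a stable family, and the contracted divisors are uniruled \cite{Rei80}. So \eqref{reduce} gives the following, which contains Theorem \ref{main} for $\kappa(X_t)=2$.

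\begin{corollary} \label{gapcor}
A degeneration of surfaces of general type without potentially good reduction has $\delta_m\geq\binom{m-1}{2}+1$ for every $m\geq2$.
\end{corollary}

For the rest of this section we assume that $X$ is not Du Val. The sheaf $\O_\X(mK_\X)$ is Cohen--Macaulay \cite[Cor.~5.25]{KM98}, and for $m\geq2$ its higher direct images vanish. Therefore
\begin{equation} \label{RR}
h^0(X,\omega_X^{[m]})=P_m(X_t)=\chi(\O_X)+\binom m2K_X^2\qquad(m\geq2),
\end{equation}
where $K_X^2=\sum L_i^2$ is an integer and each $L_i$ is big. We will also use vanishing in the following form \cite[Thm.~5.1]{Sak84}: if $M$ is a nef and big $\Q$-divisor on a normal projective surface, then $H^1(K+\lceil M\rceil)=0$.

When we work on one component we write $Y,L,\Delta,R$ without the index. If $Y$ is not uniruled, let $\sigma\colon Y\to S$ be its minimal model, $N=\sigma^*K_S$, and $E=K_Y-N\geq0$. Then $L=N+E+\Delta$, and so
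\begin{equation} \label{vol}
L^2\geq K_S^2+N\cdot\Delta+L\cdot\Delta .
\end{equation}
Notice that $L\cdot\Delta>0$ if $D_i\neq0$. The Hodge index theorem gives:
\begin{equation} \label{hodge}
\text{if $M$ is nef, $M\leq L$, and $M\neq L$, then $M^2<L^2$.}
\end{equation}
Put $V:=K_X^2-\sum K_{S_i}^2$, where the sum runs over the components of general type. This is an integer. By \eqref{hodge} with $M=N$,
\begin{equation} \label{V}
V\geq1\qquad\text{and}\qquad V\geq\sum_{\kappa(Y_i)<2}L_i^2 .
\end{equation}

We need two numerical lemmas.

\begin{lemma} \label{coef}
Let $C$ be a component of $R$, with coefficient $c$ in $\Delta$. If $c<1$, then $C$ is a smooth rational curve contracted by $\pi_i$. If $K_Y\cdot C\geq k>0$, then $c\geq\max\{\frac12,\frac{k}{k+2}\}$.
\end{lemma}

\begin{proof}
We may assume $c<1$. Then $C$ is $\pi_i$-exceptional, and $0=L\cdot C\geq(K_Y+C)\cdot C-(1-c)C^2$. Hence $C\simeq\P^1$ and $(1-c)(K_Y\cdot C+2)\leq2$. It remains to show $c\geq\frac12$ when $C^2=-3$.

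If the point $\pi_i(C)$ is on $D_i$ or is not log terminal, then the connected component of $R$ which contains $C$ has a curve with coefficient $1$. Otherwise this point is a T-singularity \cite[\S5]{KSB88}, and its chain has a second curve of self-intersection $\leq-3$ \cite[Prop.~3.11]{KSB88}. Take a shortest chain $C=C_1,\ldots,C_l$ in $R$ from $C$ to a curve of one of these two kinds. Its interior curves are exceptional $(-2)$-curves. Let $1-\alpha_j$ be the coefficient of $C_j$. Intersecting with $L$ we get
$$3\alpha_1\leq1+\alpha_2,\qquad 2\alpha_j\leq\alpha_{j-1}+\alpha_{j+1}\ \ (1<j<l),\qquad 3\alpha_l\leq1+\alpha_{l-1},$$
the last one being trivial if $\alpha_l=0$. So the maximum of the $\alpha_j$ is attained at an end, and it is at most $\frac12$.
\end{proof}

Let $S$ be a minimal surface with $\kappa(S)=1$. Let $g$ be the genus of the base curve, $\chi=\chi(\O_S)$, and $m_1,\ldots,m_r$ the multiplicities of the multiple fibers. Put
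$$\lambda=2g-2+\chi+\sum\Big(1-\frac1{m_j}\Big)>0,\qquad s=2g-2+\chi+r\geq1 .$$
A horizontal curve $C$ of degree $d$ over the base has $k:=K_S\cdot C=d\lambda$. Each $m_j$ divides $d$, and the Hurwitz formula gives, for the geometric genus of $C$,
\begin{equation} \label{hurwitz}
2g(C)-2\geq d(\lambda-\chi).
\end{equation}

\begin{lemma} \label{ell}
\begin{enumerate}
\item $P_2(S)=\chi+g-1+s$, and $P_m(S)\leq P_2(S)+(m-2)s$ for $m\geq2$.
\item If $C$ is rational, then $g=0$ and $k\geq s$. If moreover $k=s\geq2$, then either $r=0$, or all $m_j$ equal $2$ and $(\chi,r)$ is $(2,2)$ or $(1,3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\geq2$ the canonical bundle formula gives
$$P_m(S)=m(2g-2+\chi)+1-g+\sum\lfloor m(1-1/m_j)\rfloor,$$
and (1) follows. For (2), we have $g=0$, and \eqref{hurwitz} says that $\theta:=\chi-\lambda\geq2/d$. Hence $r\leq3$ and $\chi\geq1$.

If $r=0$, then $k=ds$. If $r=1$, then $\chi\geq2$ and $k\geq2\chi-3\geq\chi-1=s$, with equality only if $s=1$. If $r=2$, then $s=\chi$ and $k\geq\max\{1,d(\chi-1)\}\geq s$; here $k=s\geq2$ forces $\chi=d=2$. If $r=3$, then $\theta\leq\frac12$ and $d\geq4$. So $k\geq4\chi-2\geq\chi+1=s$, with equality only if $\chi=1$ and $\theta=\frac12$.
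\end{proof}

If $\kappa(Y)=1$, then $R$ has a horizontal component because $L$ is big. We will apply the lemma to its image in $S$.

\begin{proposition} \label{bigenus}
We have $\delta_2\geq1$.
\end{proposition}

\begin{proof}
Let $(\bar X,\bar D)=\bigsqcup(X_i,D_i)$. Let $\tau$ be the gluing involution on the normalization $\bar D^\nu$ of $\bar D$; it preserves the different $\Diff$. A section of $2(K_{\bar X}+\bar D)$ has a residue, which is a quadratic differential on $\bar D^\nu$. The section descends to $\omega_X^{[2]}$ if and only if its residue is $\tau$-invariant \cite[5.8, 5.12]{Kol13}. In particular all sections of $2K_{X_i}+D_i$ descend, and so $\bigoplus H^0(2K_{Y_i})\subset H^0(\omega_X^{[2]})$. If the proposition fails, then by \eqref{RR}:
\begin{itemize}
\item[$(*)$] every section of $\omega_X^{[2]}$ is a regular bicanonical form on every $Y_i$.
\end{itemize}
In particular $H^0(2K_{Y_i}+R_i)=H^0(2K_{Y_i})$. We derive a contradiction in six steps.

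\medskip
\textbf{(I) The double curve.} We use the classification in \cite[Thm.~4.15]{KM98}, \cite[\S3.3]{Kol13}. At a point of $\bar D$ there are two options. Either $(\bar X,\bar D)$ is plt, it is the quotient of $(\C^2,\text{an axis})$ by $\frac1n(1,q)$, and the different is $1-\frac1n$. Or $2(K_{\bar X}+\bar D)$ is Cartier, $\bar D$ is smooth or nodal, and the different is $1$ on each branch. So the local residues are exactly the differentials with poles bounded by $\lfloor2\Diff\rfloor$ which have the same coefficient of $(du/u)^2$ on the two branches of each node. The kernel of the residue map is $\O(2K_{\bar X}+\bar D)$, which has $H^1=0$. Thus every global differential of this kind is a residue. By $(*)$, it is zero if it is $\tau$-invariant.

Let $\Sigma=\bar D^\nu/\tau$. Then $K_{\bar D^\nu}+\Diff$ is the pull-back of an ample divisor $K_\Sigma+\Lambda$. The nonzero coefficients of $\Lambda$ are in $[\frac12,1]$, and its support contains the branch points. The invariant differentials with poles bounded by $\lfloor2\Diff\rfloor$ are the sections of $2K_\Sigma+\lceil\Lambda\rceil+\lfloor\Lambda\rfloor$. By degree, $H^1(2K_\Sigma+\lceil\Lambda\rceil)=0$. If $\lfloor\Lambda\rfloor\neq0$, we could therefore choose an invariant differential whose coefficient of $(du/u)^2$ is $1$ at every point of $\lfloor\Diff\rfloor$, a contradiction. Hence $\lfloor\Lambda\rfloor=0$ and $H^0(2K_\Sigma+\lceil\Lambda\rceil)=0$. By Riemann--Roch, each component of $\Sigma$ is a $\P^1$ with exactly three points of $\Lambda$.

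It follows that $(\bar X,\bar D)$ is plt along $\bar D$, and that $\bar D$ is a disjoint union of smooth rational curves. Some of them may be preserved by $\tau$. The others form pairs exchanged by $\tau$, which we call \emph{edges}. A curve in an edge contains exactly three singular points of $\bar X$.

\medskip
\textbf{(II) The singularities of $\bar X$ are rational.} Otherwise some $X_i\setminus D_i$ has a simple elliptic point or a cusp. Let $Z\subset Y$ be its reduced exceptional divisor. Then $2K_Y+R+Z$ is trivial on $Z$, and $H^1(2K_Y+R)=H^1(K_Y+\lceil L\rceil)=0$. We get a section of $2K_{X_i}+D_i$ with a pole along $Z$, which contradicts $(*)$.

So all components of $R$ are smooth rational curves. As $L$ is big, $Y$ is not birational to an irrational ruled, abelian, or bielliptic surface.

\medskip
\textbf{(III) Every edge has a heavy curve.} We say that a curve in an edge is \emph{heavy} if its strict transform in $Y_i$ has self-intersection $\geq-1$. The claim is the orbifold triple point formula; cf.\ \cite{Fri83,Hac04}. We recall the argument.

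Let $\{\Gamma_1,\Gamma_2\}$ be an edge. At a point of its image, the index one cover of $X$ is Gorenstein and slc, it is reducible, and its normalization is plt. So it is $\{xy=0\}\subset\C^3$ \cite[Thm.~4.21]{KSB88}. Thus $\X$ is locally the quotient of $\{xy=\varphi(z,t)\}$ by a diagonal action of $\Z/n$ which fixes $t$ and is free away from the origin. If $n>1$, freeness gives $\varphi(0,t)\not\equiv0$, and so $xy$ is invariant. The two singular points of $\bar X$ are then $\frac1n(1,q)$ and $\frac1n(1,n-q)$. Resolving them lowers $\Gamma_1^2+\Gamma_2^2$ by $\frac qn+\frac{n-q}n=1$.

On the other hand, the leading coefficient of $\varphi$ in $t$ is a nonzero section of the tensor product of the two orbifold normal bundles. Hence $\Gamma_1^2+\Gamma_2^2\geq0$ on $\bar X$. For the strict transforms this sum is at least $-3$, and the claim follows.

\medskip
\textbf{(IV) A rational $Y$ has at most one heavy curve.} A heavy curve $\Gamma\subset Y$ meets exactly three other components of $R$. They are disjoint, and each meets $\Gamma$ transversally at one point. Blow up general points of $\Gamma$ until it is a $(-1)$-curve, and then contract it. On the new surface $Y'$ these three curves form a curve $T$ with an ordinary triple point, and $p_a(T)=1$. A bicanonical form with at most simple poles along $T$ near that point has a pole of order at most $3-2=1$ along $\Gamma$.

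Suppose that $Y$ is rational and has two heavy curves. Doing this for both, we get disjoint curves $T,T'\subset Y'$. By Riemann--Roch, $K_{Y'}+T$ and $K_{Y'}+T'$ have nonzero sections. Their product gives a nonzero section of $2K_Y+R$, which contradicts $(*)$.

\medskip
\textbf{(V) A non-uniruled $Y$ has no heavy curve.} A heavy curve would be a $(-1)$-curve, so we would have $Y\to Y'\to S$. We also write $N$ for the pull-back of $K_S$ to $Y'$. Let $G$ be a reduced curve in the image of $R$ which contains $T$, and consider
$$0\to\O_{Y'}(K_{Y'}+N)\to\O_{Y'}(K_{Y'}+N+G)\to\omega_G(N)\to0 .$$
The first sheaf has the cohomology of $2K_S$. Sections of the second give sections of $2K_Y+R$, as in (IV). So $(*)$ implies
\begin{equation} \label{h1}
h^0(\omega_G(N))\leq h^1(S,2K_S).
\end{equation}

We have $h^0(\omega_T(N))\geq1$. If $N\cdot T>0$, this is Riemann--Roch. If $N\cdot T=0$, then $N|_T$ is torsion because $N$ is semiample, and so it is trivial because ${\rm Pic}^0(T)\simeq\C$. This contradicts \eqref{h1} when $S$ is of general type, K3, or Enriques, since then $h^1(2K_S)=0$.

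Let $\kappa(S)=1$. Take a horizontal component $C$ of the image of $R$, and let $G=T\cup C$. By Lemma \ref{ell}, $h^1(2K_S)=P_2(S)-\chi=s-1$ and $k=N\cdot C\geq s$. If $G$ is connected, then $\chi(\O_G)\leq0$ and $h^0(\omega_G(N))\geq k$. If not, then $h^0(\omega_G(N))\geq1+(k-1)$. Both contradict \eqref{h1}.

\medskip
\textbf{(VI) The count.} Let $n$ be the number of components of $X$, and let $e$ be the number of edges. Since $X$ is connected, $e\geq n-1$. By (II)--(V), $e$ is at most the number of rational components. Since $P_2(X_t)>0$, some $Y_i$ is not uniruled. So there is exactly one such component, say with minimal model $S$. The others are rational, and $e=n-1$.

The surface $X$ is obtained from $\bar X$ by gluing along $\bar D\to\Sigma$, and all these curves are $\P^1$'s. Hence
$$\chi(\O_X)=\sum\chi(\O_{Y_i})-e=\chi(\O_S),$$
and $\delta_2=0$ becomes $P_2(S)=K_X^2+\chi(\O_S)$. If $S$ is of general type, this says $V=0$, against \eqref{V}. If $S$ is K3 or Enriques, it says $1\geq2$.

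Therefore $\kappa(S)=1$, and $K_X^2=s-1$ by Lemma \ref{ell}. For a horizontal component of $R$, \eqref{vol} and Lemma \ref{coef} give
$$s-1\geq L^2\geq\frac{k^2}{k+2}>k-2 .$$
So $k=s\geq2$, and we are in one of the three cases of Lemma \ref{ell}(2). If $r=0$, then $K_{X_t}^2=\chi(\O_{X_t})-3\geq1$. This violates Noether's inequality $K^2\geq2\chi-6$.

In the other two cases $K_{X_t}^2=1$, and the $r$ double fibers give $h^1(S,\Z/2)\geq r-1$. An \'etale double cover of $S$ descends to $X_i$ by (II). It is trivial over each component of $D_i$, and so it extends to $X$, and then to $\X$. A connected \'etale cover of $\X$ has a reduced connected special fiber, so all its fibers are connected. Thus $h^1(X_t,\Z/2)\geq r-1$.

But a minimal surface of general type with $K^2=1$ is regular \cite{Bom73}. If $\chi=2$ it is simply connected \cite{Cat79}, which excludes $(\chi,r)=(2,2)$. If $\chi=1$ its group $H_1(\Z)$ is cyclic \cite{Miy76,Rei78}, which excludes $(\chi,r)=(1,3)$.
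\end{proof}

To pass to higher $m$, we compare the growth of the plurigenera of a component with its volume.

\begin{lemma} \label{slope}
If $\kappa(Y)<2$, then there is an integer $s'$ with $0\leq s'<2L^2$ such that $P_m(Y)\leq P_2(Y)+(m-2)s'$ for all $m\geq2$.
\end{lemma}

\begin{proof}
If $Y$ is uniruled, or if $S$ is K3, Enriques, or abelian, take $s'=0$.

Let $S$ be bielliptic, and let $R_0$ be the sum of the components of $R$ not contracted by $\sigma$. They are irrational, so $K_Y+R_0\leq L$ by Lemma \ref{coef}. The support of $E+R_0\equiv K_Y+R_0$ contains that of $E+\Delta\equiv L$, so $K_Y+R_0$ is big. A curve on which it is negative is a $(-1)$-curve disjoint from $R_0$. After successively contracting such curves it becomes a nef and big Cartier divisor. So its volume is at least $1$. Hence $L^2\geq1$, and we take $s'=1$.

Let $\kappa(S)=1$, and let $C$ be a horizontal component of $R$, with coefficient $c$ and $k=N\cdot C$. By Lemma \ref{ell}(1) we can take $s'=s$ whenever $2L^2>s$.

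\textbf{(I)} Say that $C$ is irrational. Then $c=1$, and $L^2\geq k+2g(C)-2$ by \eqref{vol}. If $r=0$, then $k\geq s$. If $r>0$, then $k\geq2\lambda\geq s+2g-2+\chi$. So $L^2\geq s$ unless $g=0$ and $\chi\leq1$. If $g=\chi=0$, then $g(C)\geq2$ by \eqref{hurwitz}, and again $L^2\geq k+2\geq s$. If $g=0$ and $\chi=1$, then $k\geq\max\{1,s-1\}$, and so $2L^2>s$ unless $(k,s)=(1,2)$. In that case $r=3$ and $d=2$, so all $m_j$ equal $2$. Then $P_m(S)=1-m+3\lfloor m/2\rfloor\leq m$ and $P_2(S)=2$, and we take $s'=1$.

\textbf{(II)} Say that $C$ is rational. By \eqref{vol} and Lemmas \ref{coef} and \ref{ell},
$$2L^2\geq2ck+2L\cdot\Delta\geq k\geq s .$$
Suppose $2L^2=s$. Then $c=\frac12$, $k=s$, and $D_i=0$. So $X=X_i$, and $L^2=K_X^2$ is an integer. Lemma \ref{coef} gives $k\leq K_Y\cdot C\leq2$. Hence $k=s=2$, $L^2=1$, and $C^2=-4$. Now $N+\frac12C\leq L$ is nef with self-intersection $1$, so it equals $L$ by \eqref{hodge}. Thus $X$ is log terminal, $\chi(\O_X)=\chi$, and $P_2(S)=\chi+1=P_2(X_t)$. This contradicts Proposition \ref{bigenus}.
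\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
By Proposition \ref{bigenus} we may assume $m\geq3$. By \eqref{V}, the integers of Lemma \ref{slope} satisfy $\sum s_i'\leq2V-1$. Using \eqref{RR}, and the same formula on the components of general type, we get
\begin{align*}
\delta_m-\delta_2&\geq\Big(\binom m2-1\Big)V-(m-2)(2V-1)\\
&=(m-2)\Big(1+\frac{m-3}2V\Big)\geq\binom{m-1}2 .
\end{align*}
Since $\delta_2\geq1$, we are done.
\end{proof}

\section{Degenerations of elliptic surfaces} \label{s3}

We begin with one component. Let $(X_i,D_i)$ be an lc surface with an elliptic fibration $f\colon X_i\to B_i$ over a smooth curve of genus $g_i$. Assume that $K_{Y_i}+\Delta_i=f^*A_i$ for a $\Q$-divisor $A_i$, where $K_{Y_i}$ is the divisor of a fixed rational $2$-form.

In this section $S_i\to B_i$ denotes the relatively minimal model. Its fiber over $p$ is $F_p$, with multiplicity $a_p$. On $S_i$ the divisor of the $2$-form is the pull-back of a $\Q$-divisor $A_i^\circ$. By Kodaira's formula, $A_i^\circ$ has fractional part $\sum(1-1/a_p)p$, and
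$$\deg\lfloor A_i^\circ\rfloor=2g_i-2+\chi(\O_{S_i}),\qquad P_m(S_i)=h^0(\lfloor mA_i^\circ\rfloor).$$
Write $A_i-A_i^\circ=\sum c_p\,p$. Then $(Y_i,\Delta_i)$ is the crepant pull-back of $(S_i,\sum c_pF_p)$.

\begin{lemma} \label{local}
\begin{enumerate}
\item We have $0\leq c_p\leq1/a_p$. Moreover $c_p=0$ if and only if $\Delta_i$ has no component over $p$. If $c_p=1/a_p$, then $F_p$ is of type ${}_{a_p}I_k$ with $k\geq0$.
\item Let $F_p$ be of type ${}_{a_p}I_k$, and let $0<c_p<1/a_p$. Then $k>0$, $D_i$ has no component over $p$, and $1-a_pc_p=1/n$ for an integer $n\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\Delta_i\geq0$ and $(S_i,c_pF_p)$ is lc. In (2), write $F_p=a_pF'$. The pair $(S_i,F')$ is lc, so $(S_i,c_pF_p)$ is klt, and $D_i$ has no component over $p$. A curve $Z\subset X_i$ over $p$ then has log discrepancy $1$. If $\ell\in\Z_{\geq0}$ is its log discrepancy for $(S_i,F')$, this reads
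$$1=\ell+(1-a_pc_p)\,{\rm ord}_ZF' .$$
So $\ell=0$, and we take $n={\rm ord}_ZF'$. Since $c_p>0$ we have $n\geq2$. If $F'$ were smooth, the only divisor with $\ell=0$ would be $F'$, which has $n=1$.
\end{proof}

The set-up for the $3$-fold is as follows. Let $\X$ be a minimal degeneration with $\kappa(X_t)=1$, and let $f\colon\X\to\B$ be the elliptic fibration over $\D$ defined by $K_\X$. The special fiber $B$ of the normal surface $\B$ is reduced. We choose the base change in \S\ref{s1} so that the multiple fibers of $X_t$ lie over sections $\PP_j$ of $\B\to\D$. Let $b_j$ be their multiplicities, and let $p_j=\PP_j\cap B$.

Take a rational $2$-form $\eta$ on $\B$, and a relative $1$-form $\alpha$ which is regular on the general fiber of $f$. We choose both without zeros or poles at the generic points of $B$. The periods of $\alpha$ define Weierstrass coefficients $\gamma_2,\gamma_3$, which are rational functions on $\B$. Let $\LL$ be the smallest Weil divisor such that they are sections of $4\LL$ and $6\LL$. Put $\N=\dv(\eta)+\LL$, and let $12\Theta\in|12\LL|$ be the divisor of a general combination of $\gamma_2^3$ and $\gamma_3^2$. The canonical bundle formula \cite{Fuj86}, \cite[\S\S7--8]{PS09} says that
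$$\dv(\alpha\wedge f^*\eta)=f^*\A,\qquad\text{where }\ \A=\N+\sum\Big(1-\frac1{b_j}\Big)\PP_j ,$$
and that $(\B,B+\Theta+\sum(1-1/b_j)\PP_j)$ is lc. The divisor $\A$ is ample over $\D$. By adjunction $B$ is nodal, and the $p_j$ are smooth points of $B$. Moreover, at most two $p_j$ are equal to a given point. If two are, then both have $b_j=2$ and the point is not in $\Theta$.

Let $B_i$ be the normalizations of the components of $B$, with genera $g_i$. A \emph{branch} is a point of some $B_i$ over a node of $B$. The pull-back of $\A$ to $B_i$ is
$$A_i=N_i+\sum_{\text{branches}}w_p\,p+\sum_{p_j\in B_i}\Big(1-\frac1{b_j}\Big)p_j,$$
with $N_i$ integral and $0<w_p\leq1$. For the two branches $p,p'$ of a node we have $w_p+w_{p'}\in\Z$, because $B$ is Cartier and $\A$ is integral near the node. Since $K_\B\cdot B_i$ is $2g_i-2$ plus the number of branches on $B_i$,
\begin{equation} \label{degN}
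\deg N_i=2g_i-2+\Theta\cdot B_i+\sum_{\text{branches}}(1-w_p),\qquad\Theta\cdot B_i\geq0 .
\end{equation}

We say that $B_i$ is \emph{elliptic} if the general fiber of $f$ over it is smooth. Then exactly one component $X_i$ dominates $B_i$, and by adjunction it is in the situation of Lemma \ref{local} with this $A_i$. Every other component of $X$ is uniruled, since its conductor meets a covering family of curves on which $K_\X$ is trivial. We put $P_m(S_i)=0$ if $B_i$ is not elliptic.

Fix $m\geq2$, and define
$$G_i=mN_i+\sum_{\text{branches}}(\lceil mw_p\rceil-1)\,p+\sum_{p_j\in B_i}\Big\lfloor m\Big(1-\frac1{b_j}\Big)\Big\rfloor p_j .$$

\begin{lemma} \label{formula}
We have $\deg G_i>2g_i-2$. If $\nu$ is the number of nodes with $mw_p\in\Z$, then
$$\delta_m=\nu+\sum_i\big(h^0(G_i)-P_m(S_i)\big).$$
\end{lemma}

\begin{proof}
We have $\lceil mw\rceil-1\geq(m-1)w-(1-w)$ and $\lfloor m(1-1/b)\rfloor\geq(m-1)(1-1/b)$. By \eqref{degN}, $\deg G_i\geq2g_i-2+(m-1)\deg A_i$. So $h^0(G_i)=\deg G_i+1-g_i$. On the other hand,
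$$P_m(X_t)=m\,\N\cdot B+\sum\lfloor m(1-1/b_j)\rfloor+\chi(\O_B).$$
Thus $P_m(X_t)-\sum h^0(G_i)$ is the sum over the nodes of $mw_p+mw_{p'}-\lceil mw_p\rceil-\lceil mw_{p'}\rceil+1$. This number is $1$ if $mw_p\in\Z$, and $0$ otherwise.
\end{proof}

Next we look at the collision of two double fibers.

\begin{lemma} \label{collision}
Let $B_i$ be elliptic, and assume that two of the $p_j$ are equal to $p\in B_i$. Then $c_p=1/a_p$ and $a_p\leq2$.
\end{lemma}

\begin{proof}
Since $p\notin\Theta$, the Weierstrass cubic over $p$ is smooth or nodal. So the Weierstrass equation restricted to $B_i$ is minimal at $p$, the fiber $F_p$ is of type ${}_{a_p}I_k$, and $A_i^\circ=N_i+(1-1/a_p)p$ near $p$. This gives $c_p=1/a_p$.

Write a neighborhood of $p$ in $\B$ as $U\times\D$, with $U$ a small closed disk, so that $f$ is smooth over $\partial U\times\D$. The torus bundle $M$ over $\partial U$, with fiber $F$, bounds the preimages $W_t\subset X_t$ and $W_0\subset S_i$ of $U$.

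The fibration $W_t\to U$ has no additive fibers. If the cubic over $p$ is smooth, its monodromy is trivial. If the cubic is nodal, its monodromy consists of powers of one Dehn twist, and the power along $\partial U$ is nonzero. In both cases the coinvariants of $H_1(F,\Q)$ for $W_t$ and for $M$ agree. These coinvariants are the images of $H_1(F,\Q)$ in $H_1(W_t,\Q)$ and in $H_1(M,\Q)$, and the second image has codimension one. So the kernel of $H_1(M,\Q)\to H_1(W_t,\Q)$ has dimension at most one. Let $h\in H_1(M,\Q)$ be dual to the restriction of an ample class of $\X$. It has positive degree over $\partial U$, and it bounds in $W_t$ and in $W_0$. So $h$ spans that kernel.

Let $\xi\in H_1(M,\Z)$ have degree one over $\partial U$. The cokernel of $H_1(F,\Z)\to H_1(W_t,\Z)$ is $(\Z/2)^2$. So $2\xi-\phi$ vanishes in $W_t$ for some $\phi\in H_1(F,\Z)$. Hence it is a rational multiple of $h$. It then vanishes in $H_1(W_0,\Z)=H_1(F_p,\Z)$, because this group is torsion free. But the cokernel of $H_1(F,\Z)\to H_1(W_0,\Z)$ is $\Z/a_p$, generated by $\xi$. Therefore $a_p$ divides $2$.
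\end{proof}

We will use the following elementary fact. If $a$ is a proper divisor of $b$, then
\begin{equation} \label{floor}
\lfloor m(1-1/a)\rfloor<\lfloor m(1-1/b)\rfloor\iff m>a .
\end{equation}
Indeed, the difference is $\lceil m/a\rceil-\lceil m/b\rceil$, and $b\geq2a$.

\begin{lemma} \label{compare}
Let $B_i$ be elliptic, and let $m>\mu(X_t)$. Then $\lfloor mA_i^\circ\rfloor\leq G_i$. Assume that the two coefficients at $p$ are equal. If $p$ is not a branch, then $c_p=0$. If $p$ is a branch and $mw_p\notin\Z$, then $w_p<1/m$.
\end{lemma}

\begin{proof}
Suppose that $p$ is not a branch. If no $p_j$ equals $p$, then $G_i=mA_i$ at $p$, and the claim is clear. If exactly one does, then $G_i=\lfloor mA_i\rfloor$ at $p$. Comparing fractional parts and using Lemma \ref{local}(1), we get $c_p=1/a_p-1/b_j$. If $c_p>0$, then $a_p$ is a proper divisor of $b_j$: this is clear for $a_p=1$, and otherwise it is Lemma \ref{local}(2). So the inequality is strict by \eqref{floor}. If two $p_j$ equal $p$, then by Lemma \ref{collision} the difference of the coefficients is $2\lfloor m/2\rfloor-\lfloor m(1-1/a_p)\rfloor\geq\lfloor m/2\rfloor>0$.

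Suppose that $p$ is a branch. The fiber of $\X\to\B$ over the node is connected, and it strictly contains the fiber of the normal surface $X_i$ over $p$. So the latter meets another component of $X$. As $\X$ is $\Q$-factorial, $D_i$ has a component over $p$. Hence $c_p>0$, which gives the inequality at $p$. If $F_p$ is of type ${}_{a_p}I_k$, then $c_p=1/a_p$ by Lemma \ref{local}(2), and so $w_p=1$. Otherwise $a_p=1$ and $c_p=w_p$, and the difference of the coefficients is $\lceil mw_p\rceil-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the case $\kappa(X_t)=1$ remains. We pass to a minimal model, which has $\delta_m\leq0$ by \eqref{reduce}. By Lemmas \ref{formula} and \ref{compare}, $\nu=0$ and $h^0(G_i)=P_m(S_i)$ for all $i$. In particular $w_p+w_{p'}=1$ at every node. We call $B_i$ \emph{full} if $h^0(G_i)>0$. A full component is elliptic, and one exists because $P_m(X_t)\neq0$.

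We claim that $G_i=\lfloor mA_i^\circ\rfloor$ if $B_i$ is full. This follows from Riemann--Roch if $H^1(\lfloor mA_i^\circ\rfloor)=0$, and so it holds if $g_i=0$ or $\deg A_i^\circ>0$. In the remaining case $g_i=1$, $\deg A_i^\circ=0$, and all fibers of $S_i$ are smooth and reduced. By Lemma \ref{local} every $c_p$ is $0$ or $1$. So $A_i$ is integral, and $B_i$ has no branches. Some $c_p$ is $1$ because $\deg A_i>0$. At that point the coefficient of $G_i-mA_i^\circ$ is $m$ or $2\lfloor m/2\rfloor$. Then $h^0(G_i)\geq2>P_m(S_i)$, a contradiction. This proves the claim.

We call a branch \emph{light} if $w_p<1/m$, and \emph{heavy} if $w_p>1-1/m$. The nodes match light branches with heavy branches. By Lemma \ref{compare}, a full component has only light branches.

Let $B_i$ have a heavy branch. It is not full, so $g_i=0$ and $\deg G_i=-1$ by Lemma \ref{formula}. By \eqref{degN} we have $\deg N_i\geq-1$, and the heavy branch contributes $m-1$ to $\deg G_i$. Therefore $\deg N_i=-1$, no $p_j$ lies on $B_i$, and all its other branches are light. There is at least one other branch, since $\deg A_i=-1+\sum w_p>0$.

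Thus every component has at least as many light branches as heavy ones. Since the totals are equal, a full component has no branches at all. So $B$ is smooth, irreducible, and full. By Lemma \ref{compare} all $c_p$ vanish, and $X$ is Du Val.
\end{proof}

\section{$\Q$-Gorenstein smoothings with Wahl singularities} \label{s4}

Recall from \cite[\S2]{Urz16} that a \emph{W-surface} is a projective surface $X$ with only Wahl singularities, together with a proper $\Q$-Gorenstein smoothing $\X\to\D$. It is \emph{minimal} if $K_X$ is nef, and then $K_{X_t}$ is nef. The invariants $K^2$, $q$, and $p_g$ are constant, and $H^2(\X,\Q)\simeq H^2(X_t,\Q)$. The morphism $\X\to\D$ need not be projective.

\begin{theorem} \label{wmain}
Let $X$ be a W-surface with resolution $\widetilde X$. Assume that $P_m(\widetilde X)=P_m(X_t)$ for one $m>\mu(X_t)$, where $m$ is even if $X_t$ is birational to an Enriques surface. Then $X$ is obtained from a smooth W-surface by finitely many W-blow-ups, W-blow-downs, and anti-W-flips.
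\end{theorem}

In the elliptic case we can say exactly which plurigenera are preserved.

\begin{proposition} \label{well}
Let $X$ be a singular minimal W-surface with $K_X^2=0$ and $K_X\not\equiv0$, and let $f\colon X\to B$ be the elliptic fibration defined by $K_X$. Let $a$ be the least multiplicity $a_p$ among the images $p$ of the singular points. Then $\kappa(X_t)=1$ and $a\leq\mu(X_t)$. For $m\geq2$, we have $\delta_m=0$ if and only if $m\leq a$.
\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{local} without the index $i$. Since $X$ is log terminal, $c_p<1/a_p$ for all $p$. We have $c_p>0$ exactly at the images of the singular points. By Lemma \ref{local}(2) the corresponding fibers of $S$ have positive Euler number, so $\chi:=\chi(\O_S)=\chi(\O_{X_t})>0$. As $K_{X_t}$ is nef and numerically nontrivial with $K_{X_t}^2=0$, the surface $X_t$ is properly elliptic. Since $\chi>0$, both base curves have genus $g=q(X)$.

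The fibration $f$ extends to $\X$, as in \cite[\S4]{Kaw92}. To see this without projectivity, let $l$ be large and divisible. There are two sections of $lK_\X$ which are independent on $X$, and their ratio deforms a general fiber of $f$ to a fiber of $X_t$. So $K_X$ and $K_{X_t}$ are the same multiple of the class of a fiber. Hence $h^0(X,lK_X)=P_l(X_t)$, and all sections of $lK_X$ lift. We obtain $\X\to\B$, where $\B\to\D$ is smooth with special fiber $B$.

After a base change, which does not alter $\delta_m$, Kodaira's formula gives as in \S\ref{s3}
$$A=N+\sum(1-1/b_j)p_j,$$
where $N$ is integral of degree $2g-2+\chi$. But $\lfloor A\rfloor=\lfloor A^\circ\rfloor$ has this same degree, so the $p_j$ are distinct. If $c_p>0$, it follows that $p=p_j$ for some $j$ and $c_p=1/a_p-1/b_j$. By Lemma \ref{local}(2), $a_p$ is then a proper divisor of $b_j$.

Finally, $\deg\lfloor mA\rfloor\geq\deg N+(m-1)\deg A>2g-1$. So $\lfloor mA\rfloor$ has no base points, and $h^0(\lfloor mA\rfloor)=P_m(X_t)$. Hence $\delta_m=0$ if and only if $\lfloor mA^\circ\rfloor=\lfloor mA\rfloor$. By \eqref{floor}, this means $m\leq a$.
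\end{proof}

\begin{proof}[Proof of Theorem \ref{wmain}]
We follow the proof of \cite[Thm.~3.4]{Urz16} and run the MMP of \cite[\S2]{Urz16}, which preserves $\delta_m$. If it ends with a smooth deformation of a ruled surface, there is nothing to prove. If it ends with a degeneration of $\P^2$, then one W-blow-up and finitely many W-flips make it smooth \cite[Thm.~3.1]{Urz16}. So we may assume that $X$ is minimal. We show that $\delta_m>0$ if $X$ is singular.

If $K_X^2>0$, the canonical model is a stable family \cite[Prop.~2.7]{Urz16}. Its special fiber is a crepant contraction of $X$, so it is not Du Val, and Theorem \ref{gap} applies. If $K_X^2=0$ and $K_X\not\equiv0$, we use Proposition \ref{well}. If $K_X\equiv0$, then on the minimal resolution $-K$ is numerically a nonzero effective combination of rational curves. So $\widetilde X$ is rational. Then $X_t$ has $p_g=q=0$ and $K_{X_t}\equiv0$, so it is an Enriques surface, and $\delta_m=1$ for even $m$.
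\end{proof}

\section{Explicit extremal examples} \label{s5}

All the examples are W-surfaces with some $\delta_m>0$. By Remark \ref{converse}, they satisfy neither the conclusion of Theorem \ref{main} nor that of Theorem \ref{wmain}.

First, $\delta_1=0$ for every W-surface, so $m=1$ is never enough. Second, the degenerations of Enriques surfaces to rational surfaces with singularities $\frac14(1,1)$ \cite[\S4]{Kaw92} have $\delta_m=P_m(X_t)=0$ for all odd $m$. So we need $P_m(X_t)\neq0$ in Theorem \ref{main}, and the parity condition in Theorem \ref{wmain}.

\begin{example}
This example attains the bound of Theorem \ref{gap} for every $m$. It is the known degeneration of surfaces with $K^2=1$ and $p_g=2$ to a singularity $\frac14(1,1)$; see \cite{FPRR22}. Let
$$X_t=\{z^2=ty^5+h(x_0,x_1,y)\}\subset\P(1,1,2,5),$$
where $h$ is general of degree $10$ with no term $y^5$. The surface $X_t$ is nonsingular with $K^2=1$ and $\chi=3$. The special fiber is singular only at $(0:0:1:0)$. There it is the quotient of a node by $\pm1$, which is $\frac14(1,1)$.

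This singularity is rational, so $p_g(\widetilde X)=2$, and hence $P_m(\widetilde X)\geq m+1$. Therefore
$$\delta_m\leq3+\binom m2-(m+1)=\binom{m-1}2+1,$$
and by Theorem \ref{gap} equality holds for every $m\geq2$.
\end{example}

\begin{example}
Let $b=an$ with $n\geq2$. We produce a degeneration in which a fiber of multiplicity $b$ becomes one of multiplicity $a$. The local model is Kawamata's \cite[\S4]{Kaw92}; see \cite{CU26} for examples on Dolgachev surfaces.

Let $\mathcal E\to M$ be the elliptic modular surface of level $3b$, and let $p\in M$ be a cusp. The smooth locus of the fiber over $p$ is the group $\C^*\times\Z/3b$. Choose a torsion section of order $b$ whose image in $\Z/3b$ has order $a$. Let $\mathcal C\to M\times\D$ be a cyclic cover of degree $b$, totally branched along disjoint sections. We take one section through $(p,0)$ transversal to $\{p\}\times\D$, and the others constant and away from the cusps. Let $\Z/b$ act on $\mathcal E\times_M\mathcal C$ diagonally, through the chosen translation on $\mathcal E$.

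The action is free except at the nodes of the fiber over $(p,0)$. There the family is $t=xy-z^b$, and the stabilizer $\Z/n$ acts with weights $(1,-1,c)$, where $\gcd(c,n)=1$. So the quotient is a $\Q$-Gorenstein smoothing of a surface with T-singularities of index $n$. Its canonical class is nef. Its general fiber is properly elliptic, and all its multiple fibers have multiplicity $b$. After base change, the M-resolution \cite{BC94} gives a singular minimal W-surface.

The smallest log discrepancy over a T-singularity of index $n$ is $1/n$. For the pair $(S,c_pF_p)$ it is $1-a_pc_p=a_p/b$. Hence $a_p=a$. By Proposition \ref{well}, the equality $P_m(\widetilde X)=P_m(X_t)\neq0$ holds for $m\leq a$ and for no larger $m$. If $a$ is the largest proper divisor of $b$, then $a=\mu(X_t)$. So the condition $m>\mu(X_t)$ is optimal for every $b$, and no finite set of plurigenera works for all elliptic surfaces.
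\end{example}

\end{document}
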